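# Gel'fand–Pinsker and Wire-tap Coding with a Quantum Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical-quantum channel with a random state is studied, where the state sequence is known in advance at the transmitter only. Its capacity is known to be the regularized Gel'fand–Pinsker expression, and it has been open whether the regularization can be removed. It is shown that it cannot, and that the loss can be nearly the whole capacity. Parallel channels with independent subchannels are treated first. A telescoping identity bounds the $\ell$-letter expression by a one-letter expression with a quantum auxiliary system of bounded dimension. This bound is then applied to channels built from polynomial interpolation. For every $L$ and $\eta>0$, a channel with a $d$-dimensional output is obtained whose $\ell$-letter rate is at most $\eta$ for all $\ell\le L$, and whose capacity is at least $(1-\eta)\log d$. The same separation is proved for the wire-tap channel with a classical input, a classical wire-tapper and a quantum destination. Finally, a single fading channel with countably many fading states is given for which no finite number of letters reaches the capacity.

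## I. Introduction

Gel'fand and Pinsker [1] showed that a channel whose state $S$ is known noncausally at the transmitter has capacity $\max\,[I(U;Y)-I(U;S)]$. The wire-tap channel of Wyner [2] has a secrecy capacity of the same form, as shown by Csiszár and Körner [3]. Both converses rest on one telescoping identity. Liang and Poor [4] ran this identity across the subchannels of a parallel wire-tap channel to show that secrecy capacities add. They then solved the fading channel by treating each fading state as a subchannel.

When the receiver observes a quantum system, only regularized formulas are known in general. They were given by Boche, Cai and Nötzel [5] for the channel with state, and in [6], [7] for the wire-tap channel. In [5] the capacity with causal state knowledge was reduced to one letter, but the noncausal case was left open. Later work also gives regularized formulas [8] or uses the one-letter expression as an inner bound [9]. We know of no earlier classical-quantum channel for which that expression was shown to fall short.

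For wire-tap channels with classical inputs, Tikku, Berta and Renes [10] proved non-additivity; see also [11]. In their example with a quantum destination, two letters give about $3\times10^{-4}$ bit where one letter gives zero. Large violations of additivity [12] and violations at arbitrarily many letters [13] were obtained for channels with quantum inputs.

In this paper, we answer the question left in [5] in the negative. For both models, we show that the expressions with up to $L$ letters can all be nearly zero while the capacity is nearly $\log d$, the most that a $d$-dimensional output can carry. The receiver's output is the only quantum system involved.

We follow the route of [4] and begin with parallel channels. The auxiliary variable produced by telescoping now contains quantum outputs, as in the broadcast converse of [14]. Our observation is that over $\ell$ letters its quantum part has dimension at most $d^{\ell-1}$. It therefore suffices to build a channel on which all auxiliary systems of that dimension are nearly useless, while a longer code succeeds. The construction combines random states and a net argument, in the manner of [15], with the polynomial interpolation of Shamir's secret sharing [16].

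We write $B_{[i,j]}$ for $(B_i,\ldots,B_j)$, $H$ for the von Neumann entropy, $h$ for the binary entropy, and $\|\cdot\|$ for the operator norm. Logarithms are natural.

Section II states the bound for parallel channels, and Section III proves it. Section IV gives the main result, and Section V treats a fading channel. Section VI evaluates the bounds numerically.

## II. Parallel Channels with Quantum Outputs

We consider two memoryless models. In both, the classical alphabets are finite and the receiver obtains a quantum system $B$ of finite dimension $d$.

- **Channel with state.** The state $S$ has distribution $p(s)$, and input $x$ in state $s$ produces the density operator $\rho_{s,x}$. The encoder maps the message and the whole state sequence to an input sequence.
- **Wire-tap channel.** Input $x$ produces $\rho_x$ at the destination and, independently, a classical output $Z\sim p(z|x)$ at the wire-tapper. The encoder is stochastic. The mutual information per channel use between the message and the wire-tapper's outputs must tend to zero.

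The decoder is a joint measurement of all outputs. The capacity $C$ is the supremum of the rates attainable with vanishing error probability, subject to the secrecy condition in the second model. By the Holevo bound, $C\le\log d$.

For a channel with state $W$ and an integer $D\geq1$, define
$$G_D(W)=\sup\;\big[I(UE;B)-I(UE;S)\big].\tag{1}$$
The supremum is over finite classical variables $U$, quantum systems $E$ of dimension at most $D$, and joint states
$$\sum_{u,s,x}p(s)\,p(u,x|s)\,|u,s,x\rangle\langle u,s,x|\otimes\omega^E_{u,s,x}\otimes\rho^B_{s,x}.$$
For a wire-tap channel $W$, define
$$P_D(W)=\sup\;\big[I(V;B|E)-I(V;Z|E)\big],\tag{2}$$
where $V$ is finite and classical, $\dim E\le D$, and the joint state is
$$\sum_{v,x,z}p(v,x)\,p(z|x)\,|v,x,z\rangle\langle v,x,z|\otimes\omega^E_{v,x}\otimes\rho^B_x.$$

We let $F_D$ stand for $G_D$ or $P_D$, according to the model. Thus $F_1$ is the usual one-letter expression. The coding theorems of [5] and of [6], [7] state that
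$$C(W)=\sup_{\ell\ge1}\frac1\ell F_1(W^{\otimes\ell}).\tag{3}$$
We call the $\ell$-th term the *$\ell$-letter rate*.

The parallel channel $W_1\otimes\cdots\otimes W_L$ consists of $L$ independent subchannels of the same model. In the first model their states are independent.

**Theorem 1.** *If subchannel $l$ has output dimension $d_l$, then*
$$F_1(W_1\otimes\cdots\otimes W_L)\le\sum_{l=1}^L F_{D_l}(W_l),\qquad D_l=d_1\cdots d_{l-1},\quad D_1=1.\tag{4}$$

The proof is given in Section III. Since $F_D$ is nondecreasing in $D$, identical subchannels yield the following bound.

**Corollary 1.** *If $d^{\ell-1}\le D$, then the $\ell$-letter rate of $W$ is at most $F_D(W)$.*

**Remark 1.** The proof shows that $d_l$ may be replaced by $1$ when the output of subchannel $l$ is classical. If all outputs are classical, (4) gives the additivity in [4, Theorem 1].

## III. Proof of Theorem 1

Let $R$ be any system, and set $Q_l=(B_{[1,l-1]},Z_{[l+1,L]})$. By the chain rule,
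$$H(B_{[1,l]}Z_{[l+1,L]}|R)-H(B_{[1,l-1]}Z_{[l,L]}|R)=H(B_l|RQ_l)-H(Z_l|RQ_l).$$
Summing over $l$ gives the identity of [3], [4], which thus holds for quantum systems:
$$H(B_{[1,L]}|R)-H(Z_{[1,L]}|R)=\sum_{l=1}^L\big[H(B_l|RQ_l)-H(Z_l|RQ_l)\big].\tag{5}$$

For the wire-tap channel, subtract (5) with $R=V$ from (5) with trivial $R$:
$$I(V;B_{[1,L]})-I(V;Z_{[1,L]})=\sum_{l=1}^L\big[I(V;B_l|Q_l)-I(V;Z_l|Q_l)\big].$$
Given $X_l$, the pair $(B_l,Z_l)$ is the output of $W_l$ and is in a product state with $(V,Q_l)$. Hence, conditioned on each value of $Z_{[l+1,L]}$, the joint state has the form required in (2) with $E=B_{[1,l-1]}$. The $l$-th term is an average over these values, so it is at most $P_{D_l}(W_l)$.

For the channel with state, use (5) with $S$ in place of $Z$ and with $R=U$. We have $H(B_{[1,L]})\le\sum_lH(B_l)$ and $H(S_{[1,L]})=\sum_lH(S_l)$. Therefore
$$I(U;B_{[1,L]})-I(U;S_{[1,L]})\le\sum_{l=1}^L\big[I(UQ_l;B_l)-I(UQ_l;S_l)\big].$$
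Given $(S_l,X_l)$, the system $B_l$ is the output of $W_l$ and is in a product state with $(U,Q_l)$. The $l$-th term thus has the form (1), with classical auxiliary $(U,S_{[l+1,L]})$ and $E=B_{[1,l-1]}$. It is at most $G_{D_l}(W_l)$. ∎

## IV. Interpolation Channels

Fix $0<\epsilon\le1/10$ and integers $D\ge d\ge15/\epsilon$. Define
$$\lambda=\frac{3\log D}{\epsilon},\qquad \Lambda=e^\lambda,\qquad n=\Big\lfloor\frac{\epsilon d}{15}\Big\rfloor,\qquad k=\Big\lceil\frac{72\log(2D)}{\epsilon^2}\Big\rceil.$$
Let $q$ be a power of two with $\Lambda^4\le q\le2\Lambda^4$. Then $\log d\ge5$, $\lambda\ge15/\epsilon$ and $\log q\le5\lambda$. It follows that
$$n\le d^3\le\frac{13D^6}{\epsilon}\le\Lambda,\qquad\frac{3\lambda+1}{\Lambda}\le\epsilon,\qquad q^n\le D^d.\tag{6}$$

Label the $d^2$ Weyl (generalized Pauli) unitaries $\Gamma_w$ on $\mathbb C^d$ by the elements $w$ of a subset $\mathcal W\subset\mathbb F_q$. Conjugation by a uniformly chosen $\Gamma_w$ maps every density operator to $I/d$. Let $\mathcal X$ be the set of polynomials over $\mathbb F_q$ of the form
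$$x(t)=w\,t^n+f(t),\qquad w\in\mathcal W,\quad\deg f<n.$$
To each $f$ we assign unit vectors $\phi_{f,1},\ldots,\phi_{f,k}\in\mathbb C^d$, and we put
$$\tau_f=\frac1k\sum_{j=1}^k|\phi_{f,j}\rangle\langle\phi_{f,j}|,\qquad\rho_x=\Gamma_w\tau_f\Gamma_w^\dagger.$$

The two *interpolation channels* have input alphabet $\mathcal X$.

- **Channel with state.** The state $S=(a,b)$ is uniform on $\mathbb F_q^2$. On input $y$, the channel forms $x=y-y(a)+b$ and outputs $\rho_x$. In effect, the transmitter may choose any $x\in\mathcal X$ whose graph passes through the point $S$.
- **Wire-tap channel.** On input $x$, the destination receives $\rho_x$. The wire-tapper receives $Z=(a,x(a))$, with $a$ uniform on $\mathbb F_q$.

We need two lemmas. For a Hermitian operator $A$ on $\mathbb C^D\otimes\mathbb C^d$ and a density operator $\rho$ on $\mathbb C^d$, define
$$M_A(\rho)=\operatorname{tr}_B\big[A\,\big(I\otimes(\rho-I/d)\big)\big].$$
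This is a Hermitian operator on $\mathbb C^D$ of norm at most $2\|A\|$.

**Lemma 1.** *The vectors $\phi_{f,j}$ can be chosen so that, for every Hermitian $A$ with $\|A\|\le1$, at most $\Lambda$ polynomials $x\in\mathcal X$ have $\|M_A(\rho_x)\|>\epsilon$.*

*Proof.* Draw the vectors independently and uniformly from the unit sphere. Fix $A$ and $x$. Then $M_A(\rho_x)=\frac1k\sum_jM_j$, where the $M_j$ are independent, have mean zero, and satisfy $\|M_j\|\le2$.

We first bound the mean of the norm by the method of [17]. Convexity of the exponential on $[-2,2]$ gives $\mathbb E\,e^{\pm sM_j}\le\cosh(2s)I\le e^{2s^2}I$. Repeated use of the Golden–Thompson inequality gives
$$\mathbb E\operatorname{tr}e^{\pm s\sum_jM_j}\le De^{2ks^2}.$$
By Jensen's inequality, $\mathbb E\|\sum_jM_j\|\le(\log(2D)+2ks^2)/s$ for all $s>0$. Optimizing over $s$,
$$\mathbb E\|M_A(\rho_x)\|\le\sqrt{8\log(2D)/k}\le\epsilon/3.$$

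Next we use concentration of measure [18, Ch. 2]. On a product of unit spheres of $\mathbb C^d$, a function that is $c$-Lipschitz in the Euclidean metric exceeds its mean by $r$ with probability at most $e^{-(d-1)r^2/c^2}$. This is the standard bound for Ricci curvature $2d-2$.

Replacing one vector $\phi$ by $\phi'$ changes $M_j$ by at most $2|\phi-\phi'|$ in norm. Hence $\|M_A(\rho_x)\|$ is $(2/\sqrt k)$-Lipschitz, and
$$\Pr\big\{\|M_A(\rho_x)\|>2\epsilon/3\big\}\le e^{-(d-1)k\epsilon^2/36}\le(2D)^{-2(d-1)}.$$

Call $f$ *bad for $A$* if this event occurs for some $w$. For distinct $f$ these events are independent, and each has probability at most $p_0=d^2(2D)^{-2(d-1)}$. By (6), $q^np_0\le1/e$. So the probability that at least $m$ polynomials $f$ are bad for $A$ is at most $(q^np_0)^m\le e^{-m}$.

The unit ball of Hermitian operators has real dimension $(Dd)^2$. It has an $(\epsilon/6)$-net of size at most $(1+12/\epsilon)^{(Dd)^2}\le e^{12D^4/\epsilon}$. Take $m=\lceil13D^4/\epsilon\rceil$. By the union bound, some choice of vectors leaves fewer than $m$ bad $f$ at every point of the net.

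Passing from a nearest net point to a general $A$ changes $M_A(\rho_x)$ by at most $\epsilon/3$ in norm. Thus each $A$ has at most $d^2(m-1)\le13D^6/\epsilon\le\Lambda$ exceptional $x$. ∎

We fix such vectors for the rest of the paper. The second lemma shows that an auxiliary system can say much about $B$ only if its classical part confines $X$ to a short list.

**Lemma 2.** *Consider a state $\sum_{u,x}p(u,x)\,|u,x\rangle\langle u,x|\otimes\omega^E_{u,x}\otimes\rho^B_x$ with $\dim E\le D$. There are sets $\mathcal B_u\subset\mathcal X$, each of size at most $\Lambda$, such that*
$$\log d-H(B|UE)\le\big(3\theta+\tfrac32\epsilon\big)\log d+\epsilon,\qquad\theta=\Pr\{X\in\mathcal B_U\}.\tag{7}$$

*Proof.* Embed $E$ in $\mathbb C^D$. Let $\sigma_u$ be the state of $EB$ given $U=u$, and let $\Delta_u=\sigma_u-\sigma_u^E\otimes I/d$. Choose a Hermitian $A_u$ with $\|A_u\|\le1$ and $\operatorname{tr}A_u\Delta_u=\|\Delta_u\|_1$. Let $\mathcal B_u$ be the exceptional set of $A_u$ in Lemma 1. Then
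$$\delta_u:=\tfrac12\|\Delta_u\|_1=\tfrac12\sum_xp(x|u)\operatorname{tr}\big[\omega_{u,x}M_{A_u}(\rho_x)\big]\le\frac\epsilon2+\Pr\{X\in\mathcal B_u\mid U=u\}.$$

We use the continuity bound of [19, Lemma 2]. If two states of $EB$ are at trace distance $\delta$, their conditional entropies $H(B|E)$ differ by at most $2\delta\log d+g(\delta)$, where
$$g(\delta)=(1+\delta)\log(1+\delta)-\delta\log\delta.$$
The function $g$ is concave, and its tangent at $1/(d-1)$ gives $g(\delta)\le\delta\log d+1/(d-1)$. Since $1/(d-1)\le\epsilon$,
$$\log d-H(B|E)_{\sigma_u}\le3\delta_u\log d+\epsilon.$$
Averaging over $u$ proves (7). ∎

We now state the main result.

**Theorem 2.** *The interpolation channel with state has $G_D\le2\epsilon\log d$. The interpolation wire-tap channel has $P_D\le5\epsilon\log d$. Both have capacity*
$$C\ge\log d-2\log\log D-5\log(1/\epsilon)-14.\tag{8}$$

Take $D=d^L$ and $\epsilon=\eta/(5\log d)$. Corollary 1 then gives the following separation.

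**Corollary 2.** *Let $0<\eta\le1$, and let $d\geq2$ satisfy $d\ge75(\log d)/\eta$. For every $L\ge1$ and each model, there is a channel with output dimension $d$ whose $\ell$-letter rate is at most $\eta$ for all $\ell\le L$, and whose capacity satisfies*
$$C\ge\log d-2\log L-7\log\log d-5\log(5/\eta)-14.\tag{9}$$
*For fixed $L$ and $\eta$, the right side exceeds $(1-\eta)\log d$ when $d$ is large.*

**Remark 2.** The gap is asymptotically the largest possible, because every $\ell$-letter rate is nonnegative and $C\le\log d$. The number of letters may also grow with $d$. For $L=\lfloor d^\alpha\rfloor$ with $\alpha<1/2$, the capacity is still at least $(1-2\alpha-o(1))\log d$.

**Remark 3.** Suppose the receiver applies a fixed measurement to each block of $\ell\le L$ outputs. It then faces a classical channel. By [1], [3] and data processing, it obtains at most $\eta$ per channel use, however long the code is.

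*Proof of Theorem 2.* We use the following case of the variational formula for relative entropy. For distributions $\mu,\mu'$, an event $\mathcal A$ and $\beta>0$,
$$\beta\,\mu(\mathcal A)\le\mathrm{KL}(\mu\|\mu')+\log\big(1+e^\beta\mu'(\mathcal A)\big).\tag{10}$$
We say that a point $(a,b)$ *lies on* a set of polynomials if $x(a)=b$ for some member $x$.

*1) The bound on $G_D$.* Take any state allowed in (1), and let $X$ denote the polynomial formed by the channel. Apply Lemma 2, and let $\mathcal A$ be the event that $S$ lies on $\mathcal B_U$.

The graph of $X$ always contains $S$, so $\mathcal A$ has probability at least $\theta$. Under the product of the marginals of $U$ and $S$, it has probability at most $\Lambda/q\le\Lambda^{-3}$. With $\beta=3\log d$, (10) and (6) give
$$3\theta\log d\le I(U;S)+d^3\Lambda^{-3}\le I(UE;S)+\epsilon.$$
Also $I(UE;B)\le\log d-H(B|UE)$. Combining these with (7),
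$$I(UE;B)-I(UE;S)\le\tfrac32\epsilon\log d+2\epsilon\le2\epsilon\log d.$$

*2) The bound on $P_D$.* Take any state allowed in (2). Let $\mathcal G=\{x:p(x)>\Lambda^{-2}\}$, so that $|\mathcal G|\le\Lambda^2$. Define $T=X$ if $X\in\mathcal G$, and $T=*$ otherwise.

The wire-tapper can nearly recover $T$. It outputs a member of $\mathcal G$ whose graph contains $Z$, or $*$ if there is none. Distinct members of $\mathcal X$ agree in at most $n$ points, so the error probability is at most $\Lambda^2n/q\le1/\Lambda$. By Fano's inequality and (6),
$$H(T|Z)\le h(1/\Lambda)+2\lambda/\Lambda\le(3\lambda+1)/\Lambda\le\epsilon.$$
Since $T$ is classical, $I(V;T|ZE)\le H(T|Z)$. The chain rule now gives
$$I(V;B|E)\le I(V;T|E)+I(V;B|ET),$$
$$I(V;Z|E)\ge I(V;T|E)+I(V;Z|ET)-\epsilon.$$
Hence
$$I(V;B|E)-I(V;Z|E)\le I(V;B|ET)-I(V;Z|ET)+\epsilon.\tag{11}$$

Given $T=x\ne*$, the system $B$ is in a product state with $VE$, and this value of $T$ contributes nothing to $I(V;B|ET)$. If $\Pr\{T=*\}=0$, the claim follows from (11). Otherwise, apply Lemma 2 with $U=V$ to the state conditioned on $T=*$. This yields sets $\mathcal B_v$ with
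$$I(V;B|ET)\le\big(3\theta'+\tfrac32\epsilon\big)\log d+\epsilon,\qquad\theta'=\Pr\{T=*,\;X\in\mathcal B_V\}.\tag{12}$$

Let $\mu$ be the distribution of $(T,V,Z)$, and let $\mu'=p(t)p(v|t)p(z|t)$. Then $\mathrm{KL}(\mu\|\mu')=I(V;Z|T)$. Let $\mathcal A$ be the event that $T=*$ and $Z$ lies on $\mathcal B_V$, so that $\mu(\mathcal A)\ge\theta'$. For every fixed $v$,
$$\Pr\{T=*,\;Z\text{ lies on }\mathcal B_v\}\le\Pr\{X\in\mathcal B_v\setminus\mathcal G\}+\frac{\Lambda n}{q}\le\frac2\Lambda.$$
Averaging over $v$ with weights $p(v|*)$ gives $\mu'(\mathcal A)\le2/\Lambda$. So (10) with $\beta=\lambda$ gives $I(V;Z|T)\ge\lambda\theta'-\log3$.

Since $V$ is classical, $I(V;E|T)\le\log D$. Therefore
$$I(V;Z|ET)\ge I(V;Z|T)-I(V;E|T)\ge\lambda\theta'-3\log D=\lambda(\theta'-\epsilon).$$
The left side is nonnegative and $\lambda\ge3\log d$, so
$$I(V;Z|ET)\ge3(\theta'-\epsilon)\log d.\tag{13}$$
Substituting (12) and (13) into (11) gives the bound $\frac92\epsilon\log d+2\epsilon\le5\epsilon\log d$.

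*3) The bound on $C$.* We use blocks of $n$ letters that share one polynomial $f$, and place the information in the leading coefficients. Let $\sigma=q^{-n}\sum_f\tau_f^{\otimes n}$. We first show that $\sigma$ has small entropy.

The state $\sigma$ is a mixture of the vectors $\phi_{f,j_1}\otimes\cdots\otimes\phi_{f,j_n}$. Fix $(j_1,\ldots,j_n)$, and let $n_j$ count the occurrences of $j$. For every $f$, the vector is invariant under permutations of positions that carry equal labels. All these vectors therefore lie in one tensor product of symmetric subspaces, of dimension
$$\prod_{j=1}^k\binom{n_j+d-1}{n_j}\le\binom{n+dk-1}{n}\le\big[e(1+dk/n)\big]^n.$$
The first inequality holds because the product counts a subset of the monomials of degree $n$ in $dk$ variables.

There are $k^n$ label sequences, and entropy is at most the logarithm of the rank. Using $n\ge\epsilon d/30$ and $k\le90\epsilon^{-2}\log D$, we obtain
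$$\frac1nH(\sigma)\le\log\frac{31e\,k^2}{\epsilon}\le2\log\log D+5\log(1/\epsilon)+13.5.\tag{14}$$

Let $w_1,\ldots,w_n$ be independent and uniform on $\mathcal W$, and put $\Gamma=\Gamma_{w_1}\otimes\cdots\otimes\Gamma_{w_n}$. Let $\gamma$ be the probability that the channel's points $a_1,\ldots,a_n$ are not all distinct. Then $\gamma\le n^2/q\le1/\Lambda$.

For the wire-tap channel, set $V=w_{[1,n]}$. Draw one uniform $f$, and send $w_it^n+f$ at time $i$. Given $V$, the destination holds $\Gamma\sigma\Gamma^\dagger$, and the average over $V$ is maximally mixed. Thus
$$I(V;B_{[1,n]})=n\log d-H(\sigma).$$
If the $a_i$ are distinct, the values $f(a_i)$ are independent and uniform, and the wire-tapper's outputs are independent of $V$. Hence $I(V;Z_{[1,n]})\le\gamma H(V)=2\gamma n\log d\le n\epsilon$. Now (3) and (14) give (8).

For the channel with state, set $U=w_{[1,n]}$, independent of the states. If the $a_i$ are distinct, the encoder finds the unique $f$ of degree less than $n$ with
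$$f(a_i)=b_i-w_ia_i^n,\qquad i=1,\ldots,n.$$
It sends $w_it^n+f$ at time $i$, and the channel leaves these polynomials unchanged. Because the $b_i$ are uniform, $f$ is uniform and independent of $U$. If the $a_i$ are not distinct, the encoder sends $w_it^n$. The channel then adds uniform constants that are independent of $U$.

Given $U$, the output is therefore $\Gamma[(1-\gamma)\sigma+\gamma\sigma']\Gamma^\dagger$, where $\sigma'$ does not depend on $U$. The average over $U$ is again maximally mixed, so
$$I(U;B_{[1,n]})\ge n\log d-H(\sigma)-h(\gamma)-\gamma n\log d\ge n\log d-H(\sigma)-n\epsilon.$$
Since $I(U;S_{[1,n]})=0$, (3) and (14) give (8). ∎

## V. A Fading Channel

The channel in Corollary 2 depends on $L$. We can remove this dependence by allowing countably many fading states, which we view as subchannels as in [4].

Fix either model. For $j\ge1$, let $W_j$ be the interpolation channel with $d=d_j=2^{90}j^3$, $D=d_j^{\,j}$ and $\epsilon=1/(5\log d_j)$. By Theorem 2,
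$$F_{d_j^{\,j}}(W_j)\le1,\qquad C(W_j)\ge\log d_j-2\log j-7\log\log d_j-23\ge2.\tag{15}$$
The last inequality holds at $j=1$, and its left side increases with $j$.

At time $i$ the fading channel acts as $W_{J_i}$. The fading states $J_i$ are independent, with $\Pr\{J_i=j\}=1/(j(j+1))$, and are known in advance to all terminals. The capacity $C$ is at most $\mathbb E\log d_J$, which is finite. The $\ell$-letter rate, conditioned on the fading states, is
$$R_\ell=\frac1\ell\,\mathbb E\,F_1(W_{J_1}\otimes\cdots\otimes W_{J_\ell}).$$

**Theorem 3.** *For every $\ell\ge1$, this fading channel satisfies $C\ge R_\ell+1/(\ell+1)$.*

*Proof.* Within a block of length $\ell$, merge the positions with $J_i\le\ell$ into one subchannel $W'$, which is trivial if there are none. Let $R'=\frac1\ell\mathbb E F_1(W')$.

Apply Theorem 1 with $W'$ first and the other positions in increasing order of $J_i$. A position with $J_i=j>\ell$ is preceded by fewer than $j$ outputs, each of dimension at most $d_j$. By (15), it contributes at most $1$. Hence
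$$R_\ell\le R'+\Pr\{J>\ell\}.$$

For the lower bound, note that $W'$ takes finitely many values. For each value, use a separate code over the blocks in which it occurs. By (3) and the law of large numbers, these codes approach the total rate $R'$.

For each $j$ with $\ell<j\le m$, use a further independent code of rate close to $2$ on the positions with $J_i=j$. In the wire-tap model the leakages of these independent codes add, so secrecy is preserved. Letting $m\to\infty$ gives
$$C\ge R'+2\Pr\{J>\ell\}.$$
The theorem follows because $\Pr\{J>\ell\}=1/(\ell+1)$. ∎

## VI. Numerical Results

We evaluate (9) for $\eta=0.01$ and $L=10^6$. In each row below, every expression with up to one million letters gives at most $0.01$ nat per channel use.

| Output qubits | Upper bound $\log d$ (nats) | Lower bound on $C$ (nats) |
|---|---|---|
| 200 | 138.7 | 31 |
| 1,000 | 693.2 | 574 |
| 10,000 | 6931.5 | 6796 |

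The constants have not been optimized. The input alphabets are very large, and Lemma 1 shows that suitable output states exist without exhibiting them.

## VII. Conclusions

We have shown that the Gel'fand–Pinsker formula does not give the capacity of a classical-quantum channel with noncausal state knowledge. No fixed number of letters approximates that capacity over all channels within a constant factor or an additive constant. The same holds for the wire-tap channel in which only the destination is quantum. In both models, the telescoping identity for parallel channels reduces the finite-letter expressions to one letter with a quantum auxiliary system of bounded dimension. Our results do not decide whether the Gel'fand–Pinsker formula already fails for a qubit output, or whether these capacities have a computable formula of some other kind.
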